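\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notata}{Notation and conventions}

\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\au{\underline{A}}
\newcommand\tu{\underline{T}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\hwoo{{\underline{Hw}_{\infty}}}
\newcommand\z{{\mathbb{Z}}}
\newcommand\n{{\mathbb{N}}}
\DeclareMathOperator{\kthe}{K}
\DeclareMathOperator{\kar}{Kar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Com}{Com}
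\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\coker}{coker}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\id{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the theorem of the heart\\ for weight structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cu$ be a stable $\infty$-category with a bounded weight structure whose classical heart is $\hw$. We give a short proof of Sosnilo's theorem that the weight complex functor induces isomorphisms $\kthe_n(\cu)\to\kthe_n(\hw)$ for $n\le 0$. The proof includes the construction of the functor and the case $n=0$. Negative degrees are reached by adjoining a polynomial variable and observing that a retract of an isomorphism is an isomorphism.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Weight structures, also called co-t-structures, go back to Bondarko \cite{bws} and Pauksztello \cite{pauk}. They axiomatize the stupid truncations of complexes and the skeleta of spectra, and a central example is the Chow weight structure on Voevodsky motives. If a stable $\infty$-category $\cu$ carries a bounded weight structure $w$, then each of its objects is built from finitely many cells taken from an additive category $\hw$, the heart. The cells form a complex, and Sosnilo \cite{sos} showed that this gives an exact functor $t\colon\cu\to\Com^b(\hw)$.

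For a bounded t-structure, the heart determines connective K-theory by a theorem of Barwick \cite{barwick}. The analogue for $\hw$ fails, since higher K-theory detects the higher homotopy groups of mapping spaces, which $t$ forgets. The main result of \cite{sos}, Theorem 4.3 there, is that nevertheless
\[
\kthe_n(t)\colon\kthe_n(\cu)\longrightarrow\kthe_n(\hw)\quad\text{is an isomorphism for all } n\le 0.
\]

Sosnilo starts from Bondarko's computation of $\kthe_0$ and descends by an Eilenberg swindle and a Verdier quotient. To continue the induction he needs a weight structure on the quotient and a description of its heart \cite[Theorem 8.1.1]{bws}. He also needs the uniqueness and functoriality of $t$, which he obtains by classifying weight-exact functors. A second route, which he points out, reduces by Morita theory to connective ring spectra; that case is proved in \cite[Theorem 9.53]{bgt} using suspension ring spectra and the plus construction. For simplicial commutative rings, Kerz, Strunk and Tamme \cite[Theorem 2.16]{kst} combine the plus construction with the Bass fundamental theorem, which they establish along with a projective bundle theorem. See also \cite{fo} for connective ring spectra.

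The proof below uses none of these tools. We prove the theorem for all exact functors that are bijective on morphisms between negative generators, so no compatibility of weight complex functors has to be checked. This class of functors is preserved by the polynomial and Laurent extensions $\cu[\n]$ and $\cu[\z]$, because these merely replace each morphism group by a direct sum of copies of it. A single localization sequence shows that
\[
\kthe_{n-1}(\cu)\ \text{ is a natural retract of }\ \coker\bigl(\kthe_n(\cu[\n])\to\kthe_n(\cu[\z])\bigr),
\]
and so an isomorphism in degree $n$ gives one in degree $n-1$. Degree $0$ takes one octahedron and the Euler characteristic.

The use of Laurent polynomials is Bass's idea \cite{bass}, and the induction in \cite{kst} is the closest earlier argument. Our individual steps also have precedents, which are listed in Remark \ref{credit}. The contribution of this note is that these few steps prove the whole theorem. Apart from the foundations of $\infty$-categories, we quote only the additive Yoneda lemma, Neeman's theorem on compact objects, and the basic properties of K-theory. No theorem about weight structures is assumed.

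Sections \ref{s1} and \ref{s2} fix notation and state the quoted results. We construct $t$ in Section \ref{s3} and prove the theorem in Section \ref{s4}. Section \ref{s5} recalls the application to motives.

\section{Reminder on stable infinity-categories and weight structures}\label{s1}

\begin{notata}\leavevmode
\begin{itemize}
\item $\cu$ and $\du$ are essentially small stable $\infty$-categories. We write $h\cu$ for the homotopy category, $\Hom$ for its morphism groups, and $\Map$ and $\map$ for mapping spaces and mapping spectra. Grading is homological.

\item Subcategories are full and closed under isomorphisms. The \emph{stable hull} of a set $S$ of objects is the smallest stable subcategory containing $S$. The \emph{thick hull} is the smallest one that is also closed under retracts.

\item $S$ is \emph{negative} if $\Hom(P,Q[i])=0$ for all $P,Q\in S$ and $i>0$.

\item For classes of objects $\mathcal X,\mathcal Y$, the class $\mathcal X*\mathcal Y$ consists of the objects $E$ that fit into a triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. The operation $*$ is associative by the octahedral axiom.

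\item The idempotent completion $\kar\cu$ is the thick hull of $\cu$ in $\Ind\cu$. Idempotents split in its homotopy category, and $\Ind\kar\cu\simeq\Ind\cu$.

\item For an additive category $H$, the stable $\infty$-category of bounded complexes is $\Com^b(H)$; its morphism groups consist of chain maps modulo homotopy. We identify $H$ with the complexes concentrated in degree $0$. This subcategory is negative, and its stable hull is $\Com^b(H)$.
\end{itemize}
\end{notata}

\subsection{Stable and additive infinity-categories}

A sequence $\cu'\to\cu\to\cu''$ of exact functors is \emph{exact} if the first functor is fully faithful, the composite is zero, and $\kar(\cu/\cu')\to\kar\cu''$ is an equivalence. This can be checked on homotopy categories \cite[Proposition 5.15]{bgt}.

\begin{theo}[{\cite[Theorem 2.1]{neeman}}]\label{neeman}
Let $\tu$ be a compactly generated stable $\infty$-category, $\tu^c$ its subcategory of compact objects, and $R$ a set of compact objects with thick hull $\langle R\rangle$. Let $R^\perp$ consist of the objects $V$ with $\map(X,V)=0$ for all $X\in R$. Then the inclusion $R^\perp\subset\tu$ has a left adjoint, which induces an exact sequence
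\[
\langle R\rangle\to\tu^c\to(R^\perp)^c .
\]
In particular, $\tu^c=\langle R\rangle$ if $R^\perp=0$.
\end{theo}

An $\infty$-category is \emph{additive} if it has finite products and coproducts and its homotopy category is additive. We write $\Fun_{add}$ for functors preserving finite products.

\begin{pr}[{\cite[C.1.5.7 and C.1.5.9]{sag}}]\label{yoneda}
For a small additive $\infty$-category $\au$, the functor
$\Omega^\infty\colon\Fun_{add}(\au^{op},\Sp_{\ge0})\to\Fun_{add}(\au^{op},\mathrm{Spaces})$
is an equivalence. Here $\Sp_{\ge 0}\subset\Sp$ denotes the connective spectra.
\end{pr}

\subsection{Weight structures}

\begin{defi}
A \emph{weight structure} $w$ on $\cu$ consists of classes of objects $\cu_{w\le i}=\cu_{w\le0}[i]$ and $\cu_{w\ge i}=\cu_{w\ge0}[i]$, closed under retracts, such that
\begin{gather*}
\cu_{w\le0}\subset\cu_{w\le1},\qquad \cu_{w\ge1}\subset\cu_{w\ge0},\\
\Hom(\cu_{w\le0},\cu_{w\ge1})=0,\qquad \cu=\cu_{w\le0}*\cu_{w\ge1}.
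\end{gather*}
It is \emph{bounded} if each object lies in some $\cu_{w\ge a}\cap\cu_{w\le b}$. The subcategory $\hwoo=\cu_{w\ge0}\cap\cu_{w\le0}$ is the \emph{$\infty$-heart}, and its homotopy category $\hw$ is the \emph{heart}.
\end{defi}

The following standard fact (see \cite[Corollary 1.5.7]{bws}) is all that we need about $w$.

\begin{lem}\label{heart}
If $w$ is bounded, then $\hwoo$ is additive and negative, and its stable hull is $\cu$.
\end{lem}

\begin{proof}
Negativity is immediate from the axioms. If $\Hom(\cu_{w\le0},X)=0$, the last axiom makes $X$ a retract of an object of $\cu_{w\ge1}$, and dually. So $\cu_{w\le0}$ and $\cu_{w\ge1}$ are each other's orthogonals. They are therefore closed under finite sums and extensions, and $\hwoo$ is additive.

Let $X\in\cu_{w\ge a}\cap\cu_{w\le b}$ with $a<b$. Choose a triangle $X'\to X\to X''$ with $X'\in\cu_{w\le a}$ and $X''\in\cu_{w\ge a+1}$. Rotating it gives $X'\in\hwoo[a]$ and $X''\in\cu_{w\le b}$. By induction on $b-a$, the object $X$ lies in the stable hull of $\hwoo$.
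\end{proof}

\section{Reminder on K-theory}\label{s2}

We write $\kthe_n(\cu)$ for the homotopy groups of the nonconnective K-theory spectrum.

\begin{theo}[{\cite[Section 9, in particular Theorem 9.8]{bgt}}]\label{kth}\leavevmode
\begin{enumerate}
\item The maps $\kthe_n(\cu)\to\kthe_n(\kar\cu)$ are isomorphisms, and $\kthe_0(\kar\cu)$ is the Grothendieck group of the triangulated category $h\kar\cu$.
\item (Localization.) An exact sequence $\cu'\to\cu\to\cu''$ induces a natural long exact sequence
\[
\cdots\to\kthe_n(\cu)\to\kthe_n(\cu'')\xrightarrow{\partial}\kthe_{n-1}(\cu')\to\kthe_{n-1}(\cu)\to\cdots.
\]
\item (Additivity.) For a cofiber sequence $F'\to F\to F''$ of exact functors, $\kthe_n(F)=\kthe_n(F')+\kthe_n(F'')$.
\end{enumerate}
\end{theo}

For a small additive category $H$ we put $\kthe_n(H)=\kthe_n(\Com^b(H))$, as in \cite{sos}. We write $\kthe_0^\oplus(H)$ for the group completion of the monoid of isomorphism classes of objects under $\oplus$.

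Recall why $\chi(P_\bullet)=\sum(-1)^i[P_i]\in\kthe_0^\oplus(H)$ defines a homomorphism on the Grothendieck group of $h\Com^b(H)$. It is additive on mapping cones, so it suffices that it vanish on contractible complexes. If $ds+sd=1$, then $(d+s)^2=1+s^2$ is invertible by boundedness. Hence $d+s$ identifies the sum of the even terms with the sum of the odd terms.

\section{The weight complex functor}\label{s3}

We need only the existence of $t$. The construction is that of \cite[Section 3]{sos}, reduced to what existence requires.

\begin{pr}\label{wc}
Let $\au\subset\cu$ be an additive negative subcategory whose stable hull is $\cu$, and put $H=h\au$. There is an exact functor $t\colon\cu\to\Com^b(H)$ such that the induced functor $H\to h\Com^b(H)$ is isomorphic to the inclusion.
\end{pr}

\begin{proof}
Put $\widehat{\au}=\Fun_{add}(\au^{op},\Sp)$ and define an exact functor $y\colon\cu\to\widehat{\au}$ by $yX=\map(-,X)|_{\au}$. For $P\in\au$ the functor $yP$ has connective values by negativity, and $\Omega^\infty yP=\Map(-,P)$. By Proposition \ref{yoneda} and the Yoneda lemma, evaluation at $\id_P$ gives
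\begin{equation}\label{eval}
\Hom(yP,G)\cong\Hom(yP,\tau_{\ge0}G)\cong\pi_0G(P)\qquad(G\in\widehat{\au}).
\end{equation}
In particular, $\Hom(P,X)\to\Hom(yP,yX)$ is bijective for all $P\in\au$ and $X\in\cu$. Since the stable hull of $\au$ is $\cu$, the five lemma shows that $y$ is fully faithful. The same argument gives a fully faithful exact functor $y'\colon\Com^b(H)\to\widehat H$.

Restriction along $u\colon\au\to H$ is a functor $\widehat H\to\widehat{\au}$ between presentable stable $\infty$-categories that preserves limits and colimits. So it has an exact left adjoint $u_!$. By \eqref{eval}, both $u_!yP$ and $y'P$ corepresent $G\mapsto\pi_0G(P)$ on $h\widehat H$. They are therefore isomorphic, naturally in $P\in H$. It follows that $u_!y$ takes all of $\cu$ into the essential image of $y'$, and we put $t=(y')^{-1}u_!y$.
\end{proof}

By Lemma \ref{heart} this applies to $\au=\hwoo$ when $w$ is bounded. We call any functor $t\colon\cu\to\Com^b(\hw)$ with the property in Proposition \ref{wc} a \emph{weight complex functor}. The functor of \cite[Corollary 3.5]{sos} is one. Our theorem holds for all of them, so uniqueness plays no role.

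\section{Theorems of the heart}\label{s4}

\subsection{Degree zero}

\begin{lem}\label{retracts}
Let $\au\subset\cu$ be additive, negative, and closed under retracts. Then the stable hull of $\au$ is closed under retracts in $\cu$.
\end{lem}

\begin{proof}
Put $\au_{a,b}=\au[a]*\au[a+1]*\dots*\au[b]$ for $a\le b$. If $P,Q\in\au$ and $i\ge j$, negativity splits every triangle $P[i]\to E\to Q[j]\to P[i+1]$. Thus $\au[i]*\au[j]\subset\au[j]*\au[i]$ for $i>j$, and $\au[i]*\au[i]=\au[i]$. Sorting the factors shows that each $\au_{a,b}$ is closed under extensions. Hence the union of these classes is the stable hull of $\au$.

We show by induction on $b-a$ that $\au_{a,b}$ is closed under retracts. The case $a=b$ is the hypothesis, so after a shift we may assume $a=0<b$. Let $X\oplus X'\in\au_{0,b}$ and choose a triangle
\[
P\xrightarrow{(p,p')}X\oplus X'\to Y\to P[1],\qquad P\in\au,\quad Y\in\au_{1,b}.
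\]
Let $Z$ and $Z'$ be the cones of $p$ and $p'$. The map $(p,p')$ is the diagonal $P\to P\oplus P$, whose cone is $P$, followed by $p\oplus p'$. The octahedral axiom gives a triangle
\[
P\to Y\to Z\oplus Z'\to P[1].
\]
So $Z\oplus Z'\in\au_{1,b}*\au[1]\subset\au_{1,b}$. By induction $Z\in\au_{1,b}$, and therefore $X\in\au*\au_{1,b}=\au_{0,b}$.
\end{proof}

\begin{pr}\label{kzero}
Suppose that $\cu$ is idempotent complete and is the thick hull of a negative set $S$. Let $\au$ consist of the retracts of finite sums of objects of $S$. Then $\kthe_0^\oplus(h\au)\to\kthe_0(\cu)$ is an isomorphism.
\end{pr}

\begin{proof}
The subcategory $\au$ is negative, and by Lemma \ref{retracts} its stable hull is $\cu$. Hence the map is surjective. With $t$ as in Proposition \ref{wc}, the formula $[X]\mapsto\chi(tX)$ gives a left inverse.
\end{proof}

\subsection{Lowering the degree}

In this subsection $\cu$ is arbitrary. Let $M$ be one of the additive monoids $\n=\{0,1,\dots\}$ and $\z$, and let $BM$ be the corresponding category with one object. The forgetful functor
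\[
U\colon\Fun(BM,\Ind\cu)\to\Ind\cu
\]
is conservative and preserves colimits. Its left adjoint sends $X$ to $X^{(M)}=\bigoplus_MX$, on which $M$ acts by translation. Hence the objects $X^{(M)}$ with $X\in\cu$ are compact generators. Let $\cu[M]$ be their thick hull, which by Theorem \ref{neeman} is the subcategory of compact objects. For perfect modules over a ring $R$, this construction gives the perfect modules over $R[x]$ and $R[x^{\pm1}]$.

For $X,Y\in\cu$, adjunction and the compactness of $X$ give
\begin{equation}\label{hom}
\Hom\bigl(X^{(M)},Y^{(M)}[i]\bigr)=\bigoplus_M\Hom(X,Y[i]).
\end{equation}
Left Kan extension along $B\n\to B\z$ sends $X^{(\n)}$ to $X^{(\z)}$, so it restricts to a functor $\cu[\n]\to\cu[\z]$.

If $F\colon\cu\to\du$ is exact, then $\Ind F$ preserves colimits. Composition with $\Ind F$ therefore commutes with left Kan extensions as well as with $U$. It restricts to an exact functor $F[M]\colon\cu[M]\to\du[M]$, which sends $X^{(M)}$ to $(FX)^{(M)}$ and acts as $F$ on each summand of \eqref{hom}.

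\begin{lem}\label{lower}
For every $n\in\z$, the group $\kthe_{n-1}(\cu)$ is a retract of
\[
L_n(\cu)=\coker\bigl(\kthe_n(\cu[\n])\to\kthe_n(\cu[\z])\bigr),
\]
naturally in $\cu$. Consequently, if $\kthe_n(F[\n])$ and $\kthe_n(F[\z])$ are isomorphisms for an exact functor $F$, then so is $\kthe_{n-1}(F)$.
\end{lem}

\begin{proof}
We may assume that $\cu=\kar\cu$. Translation by $1$ is a natural endomorphism $x$ of $X^{(\n)}$. Define an exact functor $j\colon\cu\to\cu[\n]$ by the cofiber sequence
\begin{equation}\label{char}
X^{(\n)}\xrightarrow{\ x\ }X^{(\n)}\longrightarrow jX,
\end{equation}
and let $\Nil(\cu)$ be the thick hull of its image.

Under the identification $\map(X^{(\n)},V)=\map(X,UV)$, precomposition with $x$ becomes the action of $1\in\n$ on $UV$. So $(j\cu)^\perp$ consists of those $V\in\Fun(B\n,\Ind\cu)$ on which $1$ acts invertibly. This subcategory is $\Fun(B\z,\Ind\cu)$. Indeed, $B\n\to B\z$ is a weak homotopy equivalence to a groupoid, hence a localization at all morphisms. By Theorem \ref{neeman} the sequence $\Nil(\cu)\to\cu[\n]\to\cu[\z]$ is exact, and localization gives
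\[
\partial\colon L_n(\cu)\xrightarrow{\ \cong\ }\ker\bigl(\kthe_{n-1}(\Nil(\cu))\to\kthe_{n-1}(\cu[\n])\bigr).
\]

The first two terms of \eqref{char} are the same functor of $X$. By additivity, $j_*\colon\kthe_{n-1}(\cu)\to\kthe_{n-1}(\Nil(\cu))$ therefore lands in this kernel. On the other hand, $UjX$ is the cofiber of the shift on $\bigoplus_\n X$, so the inclusion of the zeroth summand gives $Uj\simeq\id$. It follows that $U$ maps $\Nil(\cu)$ into $\cu$, and that the composite
\[
\kthe_{n-1}(\cu)\xrightarrow{\ \partial^{-1}j_*\ }L_n(\cu)\xrightarrow{\ U_*\partial\ }\kthe_{n-1}(\cu)
\]
is the identity.

Composition with $\Ind F$ commutes with $j$, with $U$, and with left Kan extension along $B\n\to B\z$. In particular it induces a map of the exact sequences above, so both displayed maps are natural. Thus $\kthe_{n-1}(F)$ is a retract of $L_n(F)$, which proves the last assertion.
\end{proof}

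\subsection{All non-positive degrees}

\begin{defi}
An exact functor $F\colon\cu\to\du$ is a \emph{heart equivalence} if there is a set $S$ of objects of $\cu$ such that
\begin{enumerate}
\item $S$ and $F(S)$ are negative, with thick hulls $\cu$ and $\du$ respectively;
\item $\Hom(P,Q)\to\Hom(FP,FQ)$ is bijective for all $P,Q\in S$.
\end{enumerate}
\end{defi}

\begin{theo}[The theorem of the heart in non-positive degrees]\label{main}
Every heart equivalence induces isomorphisms on $\kthe_n$ for $n\le0$. In particular, if $w$ is a bounded weight structure on $\cu$ and $t$ is a weight complex functor, then
\[
\kthe_n(t)\colon\kthe_n(\cu)\to\kthe_n(\hw)
\]
is an isomorphism for all $n\le 0$.
\end{theo}

\begin{proof}
We use descending induction on $n$, for all heart equivalences $F\colon\cu\to\du$ at once.

Let $n=0$. We may replace $\cu$ and $\du$ by their idempotent completions, keeping the same set $S$. Let $\au$ and $\au'$ consist of the retracts of finite sums of objects of $S$ and of $F(S)$. The functor $h\au\to h\au'$ is fully faithful, since condition 2 passes to finite sums and retracts. It is essentially surjective because idempotents split in $h\au$. So $\kthe_0(F)$ is an isomorphism by Proposition \ref{kzero}.

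Suppose that the claim holds in degree $n$. By \eqref{hom}, the functor $F[M]$ is a heart equivalence for $M=\n$ and $M=\z$, with respect to the set $\{P^{(M)}\mid P\in S\}$. So both maps $\kthe_n(F[M])$ are isomorphisms. By Lemma \ref{lower}, so is $\kthe_{n-1}(F)$.

Finally, Lemma \ref{heart} shows that $t$ is a heart equivalence, with $S$ the set of objects of $\hw$.
\end{proof}

\begin{rema}\label{credit}
1. Lemma \ref{retracts} and Proposition \ref{kzero} are known; see \cite[Lemma 5.2.1 and Theorem 5.3.1]{bws}. Our proof of the lemma is a shortened variant of that of Iyama and Yang \cite[Lemma 2.6 and Proposition 2.7]{iy}. A proof of the proposition that avoids $t$ is given in \cite{clzz}. The embedding $y$ in Section \ref{s3} is the usual Morita argument, as in \cite{ss}.

2. Lemma \ref{lower} is a weak form of the fundamental theorem of Bass \cite[Chapter XII]{bass}, which is known for dg categories and stable $\infty$-categories \cite{tab2,saunier}. Applying additivity to \eqref{char} is familiar from the fundamental theorem for G-theory \cite[Section V.6]{weibel} and from Tabuada's version for $\mathbb A^1$-invariant theories \cite{tab1}. Those arguments go on to compute the terms of the sequence, using the projective line, d\'evissage, or homotopy invariance. A retraction is enough for Theorem \ref{main}, and the forgetful functor supplies one. We never have to compute $L_n(\cu)$ or the K-theory of $\Nil(\cu)$.
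\end{rema}

\section{Negative K-theory of Chow motives}\label{s5}

We finish with the basic case of Sosnilo's application. Let $k$ be a field of characteristic zero. The stable $\infty$-category $DM^{eff}_{gm}(k)$ of effective geometric motives has a bounded weight structure whose heart is the category $Chow^{eff}(k)$ of effective Chow motives \cite[Section 6.5]{bws}.

\begin{coro}[{\cite[Section 5]{sos}}]
For $n\le0$ we have
\[
\kthe_n(DM^{eff}_{gm}(k))\cong\kthe_n(Chow^{eff}(k)).
\]
If $DM^{eff}_{gm}(k)$ admits a bounded t-structure, then $\kthe_{-1}(Chow^{eff}(k))=0$.
\end{coro}

\begin{proof}
The first assertion is a case of Theorem \ref{main}. The second follows because $\kthe_{-1}$ vanishes on every small stable $\infty$-category with a bounded t-structure \cite{agh}.
\end{proof}

\end{document}
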